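\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\renewcommand{\L}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\oc}{\omega_C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[The Segal--Wilson Formula by Counting Zeros]
      {The Segal--Wilson Formula for the Theta Function: a Proof by
       Counting Zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The Segal--Wilson formula gives the order of Riemann's theta function
  along a tangent line to a Riemann surface in its Jacobian. We derive it
  from two counts. Counting the roots of a polynomial in one variable gives
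  a lower bound, and counting the points of a divisor on the surface shows
  that the bound is attained. In particular, the theta divisor contains no
  such line.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The work of Segal and Wilson \cite{SW} on equations of KdV type determines
the order of Riemann's theta function along certain straight lines in a
Jacobian. Let $C$ be a compact Riemann surface of genus $g\geq1$, with theta
divisor $\Theta\subset J(C)=\mathrm{Pic}^{g-1}(C)$ and theta function
$\vartheta$. Given $\L\in J(C)$ and $p\in C$, the \emph{KP direction} $X_p$
is the tangent direction of the curve $q\mapsto\L(q-p)$ at $q=p$. We write
$\ord_\L(\vartheta,X_p)$ for the order at $\L$ of the restriction of
$\vartheta$ to the straight line through $\L$ with this direction. If
$s_0<s_1<\cdots$ are the elements of
\[
  S_{\L,p}=\{s\in\Z\mid h^0(\L((s+1)p))=h^0(\L(sp))+1\},
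\]
then the Segal--Wilson formula reads
\begin{equation}\label{SW}
  \ord_\L(\vartheta,X_p)=\sum_{i\geq0}(i-s_i).
\end{equation}

In \cite[Prop.\ 8.6 and Th.\ 9.11]{SW} the order is computed for the tau
function of a point of an infinite-dimensional Grassmannian, and the tau
function is then compared with $\vartheta$. Nakayashiki \cite{N} refines the
result, also by means of tau functions and Schur functions. Fay \cite{F}
found an independent proof within the theory of theta functions. Birkenhake
and Vanhaecke \cite{BV} take a geometric route. They replace the line by the
curve $q\mapsto\L(np-nq)$, and they identify the pull back of $\Theta$ to
this curve with the divisor of inflection points of $\L(np)$, using a seesaw
computation on $C^{2n}$ and a specialization from the generic case. In the
arXiv version of \cite{BV}, to which we refer throughout, the fact that the
line is not contained in $\Theta$ is taken from \cite{SW}, with the comment
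that no geometric proof is known. The replacement of the line by the curve is
based there on their being tangent, which in general does not suffice for two
curves to meet a divisor with the same multiplicity.

We give a short proof of \eqref{SW} which also settles these two points. Let
$w$ be the right hand side of \eqref{SW}, let $l$ be a lift of $\L$ to the
universal cover, and let $A_p(z)$ be the Abel map near $p$. The coefficient
of $z^k$ in $\vartheta(l-xA_p(z))$ is a polynomial in $x$ of degree at most
$k$. It vanishes at $w$ integers, counted with multiplicity, so it is zero
when $k<w$. It follows that $\vartheta$ has order at least $w$ on the line
and on the curve, and that equality for the curve implies equality for the
line. Now apply the bound at \emph{every} point of the curve. By Pl\"ucker's
formula the bounds add up to $n^2g$, which is the intersection number of the
curve with $\Theta$. Hence each of them is attained.

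The curves $q\mapsto\L(np-nq)$ and their relation to inflection points come
from \cite{BV}. Lemma \ref{riemann} is the easy half of Riemann's singularity
theorem \cite{R}, with its classical proof. The idea of expanding $\vartheta$
along complex multiples of the Abel map should be credited to Fay: as we
recall it, \cite[Th.\ 1.2]{F} contains an expansion of the form
\eqref{curve}, with the leading coefficient factored. We have not been able
to consult that paper, so we cannot compare the proofs in detail, and we
claim no novelty for the expansion. The simplification proposed here is that
one never has to compute its constant factor, or to express $\vartheta$ by a
determinant, because the count of degrees forces the constant to be non-zero.
Thus tau functions, Schur functions, identities between theta functions, the
seesaw principle and genericity arguments are all avoided.

Section \ref{prel} sets up the notation and recalls two classical degree
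formulas. The lower bound is the subject of Section \ref{lower}, and the proof
of \eqref{SW} is completed in Section \ref{count}. In Section \ref{forms} we
rewrite the result in the forms in which it is stated in \cite{BV}.

\section{Preliminaries}\label{prel}

Let $V=H^0(\oc)^*$ and let $\pi:V\to J(C)$ be the universal covering. We have
$\Theta=\{\L\in J(C)\mid h^0(\L)>0\}$, and $\vartheta$ is an entire function
on $V$ with divisor $\pi^*\Theta$. For $p\in C$ choose a disc with coordinate
$z$ centered at $p$, and let $A_p(z)\in V$ be integration, inside the disc,
from $p$ to the point $q$ with coordinate $z$. If $\pi(l)=\L$ and $n\in\Z$,
then
\begin{equation}\label{abel}
  \pi(l+nA_p(z))=\L(nq-np),\qquad A_p(z)=zu_p+O(z^2),
\end{equation}
where $u_p\in V$ is the evaluation $\eta\mapsto(\eta/dz)(p)$. The vector $u_p$
spans $X_p$, so $\ord_\L(\vartheta,X_p)$ is the order of $\vartheta(l-tu_p)$
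at $t=0$. The vectors $u_p$, $p\in C$, span $V$, since a differential which
vanishes at every point is zero.

\smallskip

We next rewrite the right hand side of \eqref{SW}. The sequence
$h^0(\L(np))$, $n\in\Z$, increases in steps of $0$ or $1$ and vanishes for
$n\leq-g$, so that
\begin{equation}\label{jumps}
  h^0(\L(np))=\#\{i\geq0\mid s_i<n\}.
\end{equation}
By Riemann--Roch this number is at least $n$, with equality for $n\geq g$.
Taking $n=i+1$ gives $s_i\leq i$. Therefore
\[
  d_n:=h^0(\L(np))-\max(n,0)=\#\{i\geq0\mid s_i<n\leq i\},
\]
and $d_n=0$ for $|n|\geq g$. Summing over $n$ we get
\begin{equation}\label{weight}
  w(\L,p):=\sum_{i\geq0}(i-s_i)=\sum_{n\in\Z}d_n.
\end{equation}
In particular $w(\L,p)\geq d_0=h^0(\L)$.

\smallskip

The first degree formula concerns a line bundle $\M$ with $h^0(\M)=n>0$. Its
\emph{gap numbers} at $q\in C$ are the $n$ positive integers
$m_1<\cdots<m_n$ that satisfy $h^0(\M(-mq))=h^0(\M(-(m-1)q))-1$, and its
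\emph{inflectionary weight} at $q$ is $w_q(\M)=\sum_{j=1}^n(m_j-j)$. This is
the order at $q$ of the Wronskian of a basis of $H^0(\M)$, which is a non-zero
section of $\M^n\otimes\oc^{n(n-1)/2}$. Hence $w_q(\M)=0$ for all but finitely
many $q$, and one has Pl\"ucker's formula (see \cite[Sect.\ VII.4]{M})
\begin{equation}\label{plucker}
  \sum_{q\in C}w_q(\M)=n\deg\M+n(n-1)(g-1).
\end{equation}

The second one concerns the map $\alpha:C\to J(C)$, $\alpha(q)=\L(np-nq)$. It
says that
\begin{equation}\label{degree}
  \deg\alpha^*\mathcal O_{J(C)}(\Theta)=n^2g.
\end{equation}
For $n=-1$, when $\alpha$ is the Abel map, this is Riemann's count of the $g$
zeros of the theta function on $C$ (see \cite[Ch.\ 2, Sect.\ 7]{GH}). The
general case follows because the class of $\Theta$ is represented by a
translation invariant $2$-form, while $d\alpha$ is $-n$ times the differential
of the Abel map.

\section{A lower bound for the order of vanishing}\label{lower}

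Here we compare $\vartheta$ on the line with $\vartheta$ on the multiples of
the Abel map.

\begin{prop}\label{expansion}
Let $\L=\pi(l)\in J(C)$ and $p\in C$. Put $w=w(\L,p)$ and
$P(x)=\prod_{n\in\Z}(x-n)^{d_n}$. There is a constant $a\in\C$ such that
\begin{align}
  \vartheta(l-tu_p)&=a\,t^w+O(t^{w+1}),\label{line}\\
  \vartheta(l-xA_p(z))&=a\,P(x)\,z^w+O(z^{w+1})
     \quad\text{for every }x\in\C.\label{curve}
\end{align}
\end{prop}

We do not yet claim that $a\neq0$. The proof rests on the following lemma.

\begin{lem}[Riemann]\label{riemann}
If $\L=\pi(l)$ and $h^0(\L)\geq r$, then all partial derivatives of
$\vartheta$ of order less than $r$ vanish at $l$.
\end{lem}

\begin{proof}
This is clear for $r\leq1$. Let $r\geq2$ and let $f$ be a partial derivative
of $\vartheta$ of order less than $r-1$. For all $p,q\in C$ we have
$h^0(\L(q-p))\geq r-1$, so $f(l+A_p(z))=0$ for all $z$, by induction on $r$.
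Hence $f$ and its derivative in the direction $u_p$ vanish at $l$. As the
$u_p$ span $V$, all first derivatives of $f$ vanish at $l$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{expansion}]
Write $\vartheta(l-v)=\sum_j\vartheta_j(v)$, with $\vartheta_j$ a homogeneous
polynomial of degree $j$ on $V$, and expand
\[
  F(x,z):=\vartheta(l-xA_p(z))=\sum_{j\geq0}x^j\,\vartheta_j(A_p(z))
         =\sum_{k\geq0}c_k(x)\,z^k.
\]
Since $\vartheta_j(A_p(z))=\vartheta_j(u_p)z^j+O(z^{j+1})$, each $c_k$ is a
polynomial of degree at most $k$. Its coefficient of $x^k$ is
$\vartheta_k(u_p)$, which is also the coefficient of $t^k$ in
$\vartheta(l-tu_p)$.

Twisting by $-nq$ lowers $h^0$ by at most $\max(n,0)$, so
\begin{equation}\label{sections}
  h^0(\L(np-nq))\geq d_n\quad\text{for all }n\in\Z,\ q\in C.
\end{equation}
By \eqref{abel} and Lemma \ref{riemann} it follows that
$\partial_x^jF(n,z)=0$ for all $z$ and all $j<d_n$. Thus every $c_k$ vanishes
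at $x=n$ to order at least $d_n$, that is, $P$ divides every $c_k$. By
\eqref{weight}, $P$ is monic of degree $w$. Therefore $c_k=0$ for $k<w$ and
$c_w=aP$ for some constant $a$. This is \eqref{curve}, and taking the
coefficient of $x^k$ in $c_k$ for $k\leq w$ gives \eqref{line}.
\end{proof}

\section{Counting the points of $\alpha^*\Theta$}\label{count}

We now show that the lower bound is attained, which proves \eqref{SW}.

\begin{thm}\label{main}
For all $\L\in J(C)$ and $p\in C$ one has $\ord_\L(\vartheta,X_p)=w(\L,p)$.
In particular, $\Theta$ contains no straight line with direction $X_p$.
\end{thm}

Fix $n>0$ such that $h^0(\L(np))=n$, for instance $n=g$. Put $\M=\L(np)$ and
$\alpha(q)=\M(-nq)$, so that $\alpha(p)=\L$. Along $\alpha$ the two weights of
Section \ref{prel} agree, by the same reindexing as in
\cite[Prop.\ 5.3]{BV}.

\begin{lem}\label{weights}
For every $q\in C$ one has $w(\alpha(q),q)=w_q(\M)$.
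\end{lem}

\begin{proof}
Let $\N=\alpha(q)$, so that $\M=\N(nq)$, and write
$S_{\N,q}=\{s_0<s_1<\cdots\}$. By \eqref{jumps} we have $s_{n-1}<n\leq s_n$.
As $s_i\leq i$, this gives $s_i=i$ for $i\geq n$. By definition, $m\geq1$ is a
gap number of $\M$ at $q$ exactly when $n-m\in S_{\N,q}$. So for $0\leq i<n$
we have $m_{n-i}=n-s_i$, that is, $i-s_i=m_{n-i}-(n-i)$. Now sum over $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{weight} and Lemma \ref{weights} we have
$h^0(\alpha(q))\leq w_q(\M)$, which is zero for all but finitely many $q$.
Hence $\alpha(C)\not\subset\Theta$, and $\alpha^*\Theta$ is a divisor on $C$.

Let $q\in C$ and $\pi(l')=\alpha(q)$. Since $\alpha(q')=\alpha(q)(nq-nq')$,
the divisor $\alpha^*\Theta$ is defined near $q$ by $\vartheta(l'-nA_q(z))$.
So \eqref{curve}, applied to the pair $(\alpha(q),q)$ with $x=n$, gives
\begin{equation}\label{ineq}
  \mult_q(\alpha^*\Theta)\geq w(\alpha(q),q)=w_q(\M).
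\end{equation}
Sum over $q\in C$. By \eqref{degree} the left hand sides add up to $n^2g$. By
\eqref{plucker} the right hand sides add up to
\[
  n(g-1+n)+n(n-1)(g-1)=n^2g.
\]
Hence \eqref{ineq} is an equality for every $q$. For $q=p$ this says that
$\vartheta(l-nA_p(z))$, where $\pi(l)=\L$, has order exactly $w(\L,p)$. So the
constant $a$ in \eqref{curve} is not zero, and the theorem follows from
\eqref{line}.
\end{proof}

\begin{rem}
Equality in \eqref{ineq} means that $\alpha^*\Theta=\sum_qw_q(\L(np))\,q$,
which is \cite[Th.\ 4.1]{BV}. Moreover, since $a\neq0$, the order of
$\vartheta$ on the curve $z\mapsto l-xA_p(z)$ equals its order on the tangent
line precisely when $P(x)\neq0$. This holds for all integers $x$ with
$|x|\geq g$, which justifies the replacement made in \cite[Sect.\ 3]{BV}.
\end{rem}

\section{Other forms of the formula}\label{forms}

It remains to express the result in terms of gap numbers, as in
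\cite[Th.\ 5.1 and Prop.\ 5.2]{BV}.

\begin{thm}
Let $\L\in J(C)$ and $p\in C$.
\begin{enumerate}
\item[(i)] With $m$ running over the $g$ gap numbers of $\L(gp)$ at $p$,
\[
  \ord_\L(\vartheta,X_p)=\sum_m\bigl(m-g+h^0(\L((g-m)p))\bigr).
\]
\item[(ii)] Let $n>0$ be such that the curve $q\mapsto\L(np-nq)$ is not
contained in $\Theta$, and let $m_1<\cdots<m_n$ be the gap numbers of
$\L(np)$ at $p$. Then
\[
  \ord_\L(\vartheta,X_p)=\sum_{j=1}^n(m_j-j).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{main} and Lemma \ref{weights}, with $q=p$, give the formula in
(ii) whenever $h^0(\L(np))=n$, that is, whenever $d_n=0$. By \eqref{sections}
this is so under the hypothesis of (ii). It is also so for $n=g$. In that case
$h^0(\L((g-m_j)p))=g-j$ by the definition of the gap numbers, so the term
$m=m_j$ in (i) equals $m_j-j$.
\end{proof}

\end{document}
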